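\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\supp}{\mathrm{spt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of large deviations for Schr\"{o}dinger bridges]{A short proof of large deviations for dynamical Schr\"{o}dinger problems}
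\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kato's large deviation principle for Schr\"{o}dinger bridges with vanishing Brownian noise, under the original assumptions, which allow unbounded supports. The endpoint law of the bridge is a Gibbs kernel times a product of two measures. Along a subsequence, each factor has a local exponential growth rate, and the two rates solve the dual optimal transport problem. The passage to path space then takes one application of the Cameron--Martin formula. The proof needs neither exponential continuity of Brownian bridges nor the known static large deviation principle, and it cites no other large deviation theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A Schr\"{o}dinger bridge is the path measure closest in relative entropy to a reference process among those with prescribed laws at times $0$ and $1$ \cite{follmer,leonard2014}. As the noise of a Brownian reference vanishes, the bridge concentrates on the straight lines along which optimal transport (OT) moves mass \cite{mikami,leonard2012}. Kato \cite{kato} found the exponential rate of this concentration. The purpose of this paper is to prove his theorem by a shorter and more elementary argument.

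Fix probability measures $\mu_0,\mu_1$ on $\R^d$ having finite second moments, and let $E=C([0,1];\R^d)$ carry the uniform norm $\|\cdot\|_E$. Write $W$ for a standard Brownian motion in $\R^d$, and $R^\eps$ for the law on $E$ of $\xi+\sqrt{\eps}W$, where $\xi\sim\mu_0$ is independent of $W$. The \emph{Schr\"{o}dinger bridge} $P^\eps$ is the solution of
\begin{equation}
\min\big\{\calH(P|R^\eps) : P_0=\mu_0,\ P_1=\mu_1\big\},
\label{eq: dynamic}
\end{equation}
where $\calH$ is the relative entropy and $P_t$ is the marginal of $P$ at time $t$. Kato's theorem is a large deviation principle (LDP) for $P^\eps$ as $\eps\downarrow0$, with rate function
\[
I(h)=\frac12\int_0^1|\dot h(t)|^2\,dt-\psi^c(h(0))-\psi(h(1)).
\]
Here $(\psi^c,\psi)$ solves the dual OT problem for the cost $c(x,y)=|x-y|^2/2$, and is assumed to be unique up to constants.

Our proof uses two product structures. First, the joint law of the endpoints has the form $d\pi_\eps=e^{-c/\eps}\,d(\alpha_\eps\otimes\beta_\eps)$. By a diagonal argument, along a subsequence, $\alpha_\eps$ and $\beta_\eps$ give masses of order $e^{u(x)/\eps}$ and $e^{v(y)/\eps}$ to small balls around $x$ and $y$, for some functions $u$ and $v$. Probabilities are at most one, so $u+v\le c$. The mass near the support of a weak limit of $\pi_\eps$ does not decay, so $u+v=c$ there. These are the optimality conditions for the dual OT problem, and uniqueness identifies $u+v$. This gives the upper and lower bounds for the endpoints at the same time.

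Second, the deviation of the path from the chord joining its endpoints is a scaled Brownian bridge from $0$ to $0$, independent of the endpoints. The probability of a ball in $E$ is therefore at least a product of two probabilities, and no estimate for bridges with moving endpoints is required.

\subsection{Literature review}
The closest work is \cite{kato}, to which the results of Section \ref{sec: main} are due. Its proof establishes exponential continuity, in the sense of \cite{dinwoodie}, of Brownian bridges in their endpoints, and combines this with the static LDP of Bernton, Ghosal, and Nutz \cite{bgn}. Nilsson and Nyquist \cite{nn-dynamic} gave another proof, through a uniform Laplace principle for conditioned diffusions. It covers more general reference processes, but it assumes compact supports and also takes a static LDP as an input.

For the static problem, \cite{bgn} works with cyclical invariance, a reformulation of the product form of $\pi_\eps$. The rate function is built as a supremum over finite configurations and their permutations, and is afterwards identified in terms of OT potentials. That method applies to continuous costs on Polish spaces, and \cite{nn-static} extends it to varying costs. Nutz and Wiesel \cite{nw} prove convergence of the entropic potentials by compactness, which yields the static LDP for compactly supported marginals; see also \cite{mengue}. For general costs and noncompact supports, the upper bound can fail on closed sets \cite{gwozdz}.

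Several of our ingredients are borrowed. Playing the product form against the nonvanishing mass near the limiting support is the idea behind \cite{bgn}. Extracting a limit and recognizing it as a dual solution is the strategy of \cite{nw}. Extracting exponential rates on a countable base is a standard device; see \cite{ov} and Section 4.1 of \cite{dz}. The splitting of a Brownian bridge into a chord and a centered bridge, as well as the Cameron--Martin formula, already appear in \cite{kato}, and our Gaussian estimates are classical. The step that we have not seen elsewhere is to apply the extraction to the \emph{measures} $\alpha_\eps$ and $\beta_\eps$ instead of their densities. It requires no equicontinuity, so unbounded supports cause no extra work.

\subsection{Organization}
Section \ref{sec: prelim} fixes the assumptions and lists the standard facts that we use. The results are stated in Section \ref{sec: main} and proved in Section \ref{sec: proof}.

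\subsection{Notations and definitions}
We write $\supp(\mu)$ for the support of a measure $\mu$, and $\Pi(\mu_0,\mu_1)$ for the weakly compact set of couplings of $\mu_0$ and $\mu_1$. Open balls in $\R^{2d}$ and $E$ are denoted by $B(z,r)$ and $B_E(h,r)$. By convention, $\log0=-\infty$ and $\inf\varnothing=\infty$.

For $z=(x,y)\in\R^{2d}$, let $\sigma^z(t)=(1-t)x+ty$, so that $\|\sigma^z-\sigma^{z'}\|_E\le|z-z'|$. For $h\in E$, set
\[
e_{01}(h)=(h(0),h(1)),\qquad h^\circ=h-\sigma^{e_{01}(h)}.
\]
Then $h^\circ$ lies in $E_0=\{g\in E:g(0)=g(1)=0\}$, and $W^\circ$ is a standard Brownian bridge. Put $\|h\|_H^2=\int_0^1|\dot h|^2\,dt$ if $h$ is absolutely continuous, and $\|h\|_H=\infty$ otherwise. Constants are orthogonal in $L^2$ to functions of mean zero, so
\begin{equation}
\tfrac12\|h\|_H^2=c(h(0),h(1))+\tfrac12\|h^\circ\|_H^2 .
\label{eq: pythagoras}
\end{equation}

A \emph{full LDP} on $E$ with speed $\eps_k^{-1}$ means that \eqref{eq: lower} below holds for all open sets and \eqref{eq: upper} for all closed sets. A rate function is \emph{good} if its sublevel sets are compact.

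\section{Preliminaries}
\label{sec: prelim}

\subsection{Structure of Schr\"{o}dinger bridges}
The two assumptions in this section are those of \cite{kato}.

\begin{assumption}
\label{asp: entropy}
The measure $\mu_1$ has a Lebesgue density $\rho$ with $\int\rho\log\rho\,dy<\infty$.
\end{assumption}

Under this assumption, \eqref{eq: dynamic} has exactly one solution. Its endpoint law $\pi_\eps$ is the entropic optimal transport (EOT) plan, that is, the minimizer of $\int c\,d\pi+\eps\calH(\pi|\mu_0\otimes\mu_1)$ over $\Pi(\mu_0,\mu_1)$. Given the endpoints, it has the same conditional law as $R^\eps$; see Section 2 of \cite{leonard2014}. In other words, $P^\eps$ is the law of
\begin{equation}
X^\eps=\sigma^{Z_\eps}+\sqrt{\eps}\,W^\circ,\qquad\text{where $Z_\eps\sim\pi_\eps$ is independent of $W$.}
\label{eq: sum}
\end{equation}
Since $c\in L^1(\mu_0\otimes\mu_1)$, the EOT plan has density $e^{(\varphi_\eps(x)+\psi_\eps(y)-c(x,y))/\eps}$ with respect to $\mu_0\otimes\mu_1$, for some real-valued measurable functions $\varphi_\eps,\psi_\eps$; see Theorem 4.2 in \cite{nutz}. Set $d\alpha_\eps=e^{\varphi_\eps/\eps}\,d\mu_0$ and $d\beta_\eps=e^{\psi_\eps/\eps}\,d\mu_1$. Then, for Borel sets $U,V\subset\R^d$,
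\begin{equation}
\alpha_\eps(U)\,\beta_\eps(V)=\int_{U\times V}e^{c/\eps}\,d\pi_\eps .
\label{eq: product}
\end{equation}
The identities \eqref{eq: sum} and \eqref{eq: product}, which concern a fixed $\eps$, are all that we need to know about Schr\"{o}dinger problems.

\subsection{OT potentials}
Let $\calX=\supp(\mu_0)$ and $\calY=\supp(\mu_1)$. Because $\mu_1$ has a density, $\int c\,d\pi$ has a unique minimizer $\pi_o$ in $\Pi(\mu_0,\mu_1)$; see \cite{brenier} or Theorem 9.4 in \cite{villani}. Write $\calX_o$ and $\calY_o$ for the two coordinate projections of $\supp(\pi_o)$. These sets are $\sigma$-compact, hence Borel, and $\mu_0(\calX_o)=\mu_1(\calY_o)=1$. Consequently,
\[
S:=e_{01}^{-1}(\calX_o\times\calY_o)\quad\text{satisfies}\quad P^\eps(S)=1\ \text{ for all $\eps>0$}.
\]

For $\psi:\calY\to[-\infty,\infty)$ not identically $-\infty$, let $\psi^c(x)=\inf_{y\in\calY}\{c(x,y)-\psi(y)\}$ for $x\in\calX$. Exchanging the two variables defines $u^c$ on $\calY$ for a function $u$ on $\calX$. Such transforms are upper semicontinuous. An \emph{OT potential} is a function of the form $\psi=u^c$, with $\psi\in L^1(\mu_1)$ and $\psi^c\in L^1(\mu_0)$, that maximizes $\int\psi^c\,d\mu_0+\int\psi\,d\mu_1$ over $L^1(\mu_1)$. By Kantorovich duality (Theorem 5.10 in \cite{villani}), OT potentials exist and the maximum equals $\int c\,d\pi_o$. For any OT potential $\psi$, the function
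\[
\phi(x,y)=c(x,y)-\psi^c(x)-\psi(y)
\]
is thus nonnegative and lower semicontinuous, with $\int\phi\,d\pi_o=0$. It follows that
\begin{equation}
\psi^c(x)+\psi(y)=c(x,y)\quad\text{for all }(x,y)\in\supp(\pi_o).
\label{eq: slack}
\end{equation}
In particular, $\phi$ is finite on $\calX_o\times\calY_o$.

\begin{assumption}
\label{asp: unique}
Any two OT potentials differ by a constant on $\calY_o$.
\end{assumption}

\section{Main results}
\label{sec: main}

Fix an OT potential $\psi$ and the associated function $\phi$. For $h\in S$, define
\begin{equation}
I(h)=\tfrac12\|h\|_H^2-\psi^c(h(0))-\psi(h(1))=\phi(e_{01}(h))+\tfrac12\|h^\circ\|_H^2,
\label{eq: rate}
\end{equation}
where the second equality is \eqref{eq: pythagoras}. The following is Theorem 3.1 of \cite{kato}.

\begin{theorem}[Kato's weak-type LDP]
\label{thm: main}
Let Assumptions \ref{asp: entropy} and \ref{asp: unique} hold, and let $\eps_k\downarrow0$.
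\begin{enumerate}
\item[(i)] If $A$ is a relatively open subset of $S$, then
\begin{equation}
\liminf_{k\to\infty}\eps_k\log P^{\eps_k}(A)\ge-\inf_{A}I.
\label{eq: lower}
\end{equation}
\item[(ii)] If $A=e_{01}^{-1}(C)$ with $C\subset\calX_o\times\calY_o$ compact, then
\begin{equation}
\limsup_{k\to\infty}\eps_k\log P^{\eps_k}(A)\le-\inf_{A}I.
\label{eq: upper}
\end{equation}
\end{enumerate}
\end{theorem}

The argument in \cite{kato} also applies to closed subsets of the sets in (ii), and this stronger form is the one that leads to the full LDP (Corollary 3.1 there). We recover both statements.

\begin{proposition}[Upper bound for closed subsets]
\label{prop: closed}
In the setting of Theorem \ref{thm: main}, the bound \eqref{eq: upper} holds for every closed set $A\subset E$ contained in $e_{01}^{-1}(C)$ for some compact $C\subset\calX_o\times\calY_o$. In particular, it holds for all compact subsets of $S$.
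\end{proposition}

\begin{corollary}[Full LDP]
\label{cor: full}
Let Assumption \ref{asp: entropy} hold, and let $\calX$ and $\calY$ be compact. Suppose that Assumption \ref{asp: unique} holds, which is automatic if $\calX$ or $\calY$ is the closure of a connected open set. Extend $I$ by $\infty$ off $S$. Then $I$ is good and, for any $\eps_k\downarrow0$, the measures $P^{\eps_k}$ obey the full LDP on $E$ with speed $\eps_k^{-1}$ and rate function $I$.
\end{corollary}

\begin{remark}[Comparison with the original proof]
The proof of Theorem \ref{thm: main} in \cite{kato} has three layers. The first is the static LDP, imported from Corollaries 4.3 and 4.7 and Proposition 4.5 of \cite{bgn}. The second is exponential continuity, proved with abstract Wiener spaces and Fernique's theorem. The third makes the bridge estimates locally uniform and integrates them against $\pi_\eps$.

Here the first layer is replaced by the direct argument of Section \ref{sec: static}. The other two are replaced by the inequalities \eqref{eq: shift} and \eqref{eq: independent} for part (i), and by the identity $P^\eps(e_{01}^{-1}(C))=\pi_\eps(C)$ for part (ii). The two simplifications are independent: a reader who grants the static LDP, as \cite{kato} does, needs only Section \ref{sec: path}.
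\end{remark}

\begin{remark}[On the scope of the argument]
The convergence $\pi_\eps\to\pi_o$ is not an input, but a by-product of Section \ref{sec: static}. On the other hand, the independence in \eqref{eq: sum} is a Gaussian feature, and we do not treat the Langevin and general diffusion references considered in \cite{kato,nn-dynamic}.
\end{remark}

\section{Proofs for Section \ref{sec: main}}
\label{sec: proof}

Assumptions \ref{asp: entropy} and \ref{asp: unique} are in force in Sections \ref{sec: static}--\ref{sec: closed}.

\subsection{Local rates of the endpoint laws}
\label{sec: static}

We begin with the usual complementary slackness criterion, in a form adapted to Assumption \ref{asp: unique}.

\begin{lemma}
\label{lem: slack}
Let $\pi\in\Pi(\mu_0,\mu_1)$. Suppose that $u:\calX\to[-\infty,\infty)$ and $v:\calY\to[-\infty,\infty)$ satisfy $u(x)+v(y)\le c(x,y)$ on $\calX\times\calY$, with equality on $\supp(\pi)$. Then $\pi=\pi_o$, and $c(x,y)-u(x)-v(y)=\phi(x,y)$ on $\calX_o\times\calY_o$.
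\end{lemma}

\begin{proof}
Set $\tilde\psi=u^c$. By the definition of the transforms, $v\le\tilde\psi$, $u\le\tilde\psi^c$, and $\tilde\psi^c(x)+\tilde\psi(y)\le c(x,y)$. Hence $u(x)=\tilde\psi^c(x)$ and $v(y)=\tilde\psi(y)$ for $(x,y)\in\supp(\pi)$. Each of $\tilde\psi^c$ and $\tilde\psi$ is bounded above by a quadratic function, so their integrals exist in $[-\infty,\infty)$, and
\[
\int\tilde\psi^c\,d\mu_0+\int\tilde\psi\,d\mu_1=\int c\,d\pi\ge0 .
\]
Thus both functions are integrable. A dual value never exceeds a primal value, so $\pi=\pi_o$ and $\tilde\psi$ is an OT potential. By Assumption \ref{asp: unique}, $v=\psi+\kappa$ on $\calY_o$ for a constant $\kappa$. Given $x\in\calX_o$, choose $y$ with $(x,y)\in\supp(\pi_o)$. Then $u(x)=c(x,y)-v(y)=\psi^c(x)-\kappa$ by \eqref{eq: slack}.
\end{proof}

\begin{proposition}[Local rates]
\label{prop: local}
Every sequence $\eps_k\downarrow0$ has a subsequence along which, for all $z\in\calX_o\times\calY_o$,
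\begin{equation}
\inf_{r>0}\liminf_{k\to\infty}\eps_k\log\pi_{\eps_k}(B(z,r))
=\inf_{r>0}\limsup_{k\to\infty}\eps_k\log\pi_{\eps_k}(B(z,r))=-\phi(z).
\label{eq: local}
\end{equation}
\end{proposition}

\begin{proof}
We abbreviate the subscript $\eps_k$ to $k$.

\underline{Step 1} (extraction). Take a ball $D\subset\R^d$ with $\mu_0(D),\mu_1(D)\ge3/4$. Then $\pi_k(D\times D)\ge1/2$, and \eqref{eq: product} gives $1/2\le\alpha_k(D)\beta_k(D)<\infty$. Multiplying $\alpha_k$ and dividing $\beta_k$ by the same constant, we may assume that $\alpha_k(D)=\beta_k(D)\ge1/2$. For a bounded Borel set $U$, \eqref{eq: product} with $V=D$ now gives
\[
\eps_k\log\alpha_k(U)\le\sup_{U\times D}c+\eps_k\log2,
\]
and likewise for $\beta_k$. Let $\calU$ be the countable family of open balls in $\R^d$ with rational centers and radii. By a diagonal argument, there is a subsequence along which $\pi_k$ converges weakly to some $\pi\in\Pi(\mu_0,\mu_1)$ and the limits
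\[
a(U)=\lim_{k\to\infty}\eps_k\log\alpha_k(U),\qquad b(U)=\lim_{k\to\infty}\eps_k\log\beta_k(U)
\]
exist in $[-\infty,\infty)$ for every $U\in\calU$. Define
\[
u(x)=\inf\{a(U):x\in U\in\calU\},\qquad v(y)=\inf\{b(V):y\in V\in\calU\}.
\]

\underline{Step 2} (the two infima agree). Let $z=(x,y)\in\calX\times\calY$, and let $U,V\in\calU$ contain $x$ and $y$, respectively. By \eqref{eq: product}, all limit points of $\eps_k\log\pi_k(U\times V)$ lie between
\[
a(U)+b(V)-\sup_{U\times V}c\qquad\text{and}\qquad a(U)+b(V)-\inf_{U\times V}c .
\]
Let the radii of $U$ and $V$ tend to zero. Since $a$ and $b$ are monotone under inclusion and $c$ is continuous, both expressions tend to $u(x)+v(y)-c(x,y)\in[-\infty,\infty)$. The sets $U\times V$ form a neighborhood base at $z$, and so do the balls $B(z,r)$. Hence both infima in \eqref{eq: local} equal $u(x)+v(y)-c(x,y)$.

\underline{Step 3} (identification). This common value is at most $0$, because $\pi_k$ is a probability measure. It equals $0$ for $z\in\supp(\pi)$, because then $\liminf_k\pi_k(B(z,r))\ge\pi(B(z,r))>0$ for all $r>0$. By Lemma \ref{lem: slack}, it equals $-\phi(z)$ on $\calX_o\times\calY_o$.
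\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}
\label{sec: path}

Given $A$, pass to a subsequence along which $\eps_k\log P^{\eps_k}(A)$ tends to the lower limit in \eqref{eq: lower}, respectively the upper limit in \eqref{eq: upper}. By Proposition \ref{prop: local}, after a further extraction we may assume \eqref{eq: local}.

(i). We use a classical inequality for shifted balls, usually attributed to Borell (cf.\ Section 2.6 in \cite{gn}): if $g\in E_0$, $\|g\|_H<\infty$, and $r>0$, then
\begin{equation}
\Prob\big(\|\sqrt\eps\,W^\circ-g\|_E<r\big)\ge e^{-\|g\|_H^2/(2\eps)}\,\Prob\big(\|\sqrt\eps\,W^\circ\|_E<r\big).
\label{eq: shift}
\end{equation}
Indeed, $\sqrt\eps\,W^\circ-g=\sqrt\eps\,(W-g/\sqrt\eps)^\circ$, so by the Cameron--Martin formula the left side equals
\[
e^{-\|g\|_H^2/(2\eps)}\,\E\Big[e^{-\eps^{-1/2}\int_0^1\dot g\cdot dW}\,\mathbf{1}\big\{\|\sqrt\eps\,W^\circ\|_E<r\big\}\Big].
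\]
Averaging over $W$ and $-W$ turns the exponential inside the expectation into a hyperbolic cosine, which is at least $1$.

Now let $h\in A$ with $I(h)<\infty$, and put $z=e_{01}(h)$. Choose $r>0$ with $B_E(h,2r)\cap S\subset A$. If $|Z_\eps-z|<r$ and $\|\sqrt\eps\,W^\circ-h^\circ\|_E<r$, then $X^\eps\in B_E(h,2r)$. Since $P^\eps(S)=1$, the independence in \eqref{eq: sum} gives
\begin{equation}
P^\eps(A)\ge\pi_\eps(B(z,r))\;\Prob\big(\|\sqrt\eps\,W^\circ-h^\circ\|_E<r\big).
\label{eq: independent}
\end{equation}
Apply \eqref{eq: local} to the first factor and \eqref{eq: shift} to the second. As $\Prob(\|\sqrt\eps\,W^\circ\|_E<r)\to1$, we get
\[
\liminf_{k\to\infty}\eps_k\log P^{\eps_k}(A)\ge-\phi(z)-\tfrac12\|h^\circ\|_H^2=-I(h).
\]
Taking the supremum over $h$ proves \eqref{eq: lower}.

(ii). Here $P^\eps(A)=\pi_\eps(C)$, and $\inf_AI=\inf_C\phi$ by \eqref{eq: rate}. Let $m<\inf_C\phi$. By \eqref{eq: local}, every point of $C$ is the center of a ball whose $\pi_{\eps_k}$-measure is at most $e^{-m/\eps_k}$ for large $k$. Finitely many of these balls, say $N$, cover $C$. Hence $\pi_{\eps_k}(C)\le Ne^{-m/\eps_k}$ for large $k$, and \eqref{eq: upper} follows on letting $m\uparrow\inf_C\phi$. \qed

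\subsection{Proof of Proposition \ref{prop: closed}}
\label{sec: closed}

For $s\in\R$, let $K_s=\{g\in E_0:\|g\|_H^2/2\le s\}$. This set is compact, by the Arzel\`{a}--Ascoli theorem and weak compactness of balls in $L^2$. We need one more Gaussian estimate. Its proof is the polygonal approximation familiar from Schilder's theorem; cf.\ Chapter 3 in \cite{fw}.

\begin{lemma}
\label{lem: polygon}
For all $s\in\R$ and $r>0$,
\[
\limsup_{\eps\downarrow0}\eps\log\Prob\big(\dist(\sqrt\eps\,W^\circ,K_s)\ge r\big)\le-s.
\]
\end{lemma}

\begin{proof}
Only $s>0$ needs proof. Let $W_n$ be the piecewise linear interpolation of $W$ at the times $j/n$, $0\le j\le n$. Then $W^\circ-W_n^\circ=W-W_n$, and $\|W_n^\circ\|_H\le\|W_n\|_H$ by \eqref{eq: pythagoras}. So the probability is at most
\[
\Prob\big(\|W_n\|_H^2>2s/\eps\big)+\Prob\big(\|W-W_n\|_E\ge r/\sqrt\eps\big).
\]
The variable $\|W_n\|_H^2$ is chi-squared with $nd$ degrees of freedom, so the first term is at most $(1-\theta)^{-nd/2}e^{-\theta s/\eps}$ for every $\theta\in(0,1)$. On each of the $n$ subintervals, each coordinate of $W-W_n$ is a scalar Brownian bridge of duration $1/n$, whose maximum exceeds $\lambda>0$ with probability $e^{-2n\lambda^2}$. So the second term is at most $2nd\,e^{-2nr^2/(d\eps)}$. Fix $n$ with $2nr^2/d\ge s$, and let $\eps\downarrow0$ and then $\theta\uparrow1$.
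\end{proof}

As in Section \ref{sec: path}, we may assume \eqref{eq: local}. Fix a real number $m<\inf_AI$, and let $\delta>0$ and $z\in C$. Put $s=m-\phi(z)$. By \eqref{eq: rate}, $I\le m$ on the compact (possibly empty) set $\sigma^z+K_s$, which therefore misses the closed set $A$. For small $r>0$, we thus have
\[
\dist(\sigma^z+K_s,A)\ge2r\qquad\text{and}\qquad\limsup_{k\to\infty}\eps_k\log\pi_{\eps_k}(B(z,r))\le-\phi(z)+\delta .
\]
If $X^\eps\in A$ and $|Z_\eps-z|<r$, the first inequality forces $\dist(\sqrt\eps\,W^\circ,K_s)\ge r$. By independence and Lemma \ref{lem: polygon},
\[
\limsup_{k\to\infty}\eps_k\log P^{\eps_k}\big(A\cap e_{01}^{-1}(B(z,r))\big)\le-\phi(z)+\delta-s=-m+\delta .
\]
Cover $C$ by finitely many such balls, and let $\delta\downarrow0$ and $m\uparrow\inf_AI$. \qed

\subsection{Proof of Corollary \ref{cor: full}}

The sets $\calX_o\subset\calX$ and $\calY_o\subset\calY$ are now compact and of full measure, so they equal $\calX$ and $\calY$. Hence $S$ is closed. Under Assumption \ref{asp: unique}, the bounds for an open or closed set $A\subset E$ follow by applying Theorem \ref{thm: main}\,(i) or Proposition \ref{prop: closed} to $A\cap S$. Moreover, $\{I\le s\}$ is the image under the continuous map $(z,g)\mapsto\sigma^z+g$ of
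\[
\big\{(z,g)\in(\calX\times\calY)\times K_s:\phi(z)+\|g\|_H^2/2\le s\big\},
\]
which is compact by lower semicontinuity. So $I$ is good.

It remains to check the sufficient condition for Assumption \ref{asp: unique}, for which we repeat the standard argument (Proposition 7.18 in \cite{santambrogio}). Let $\psi,\tilde\psi$ be OT potentials. They and their transforms are finite by \eqref{eq: slack}, and are infima of uniformly Lipschitz families, so they are Lipschitz. Suppose that $\calY$ is the closure of a connected open set $O$. Given $y\in O$, choose $x$ with $(x,y)\in\supp(\pi_o)$. By \eqref{eq: slack}, both $c(x,\cdot)-\psi$ and $c(x,\cdot)-\tilde\psi$ are minimal at $y$. Rademacher's theorem then gives $\nabla\psi=\nabla\tilde\psi$ a.e.\ in $O$, so $\psi-\tilde\psi$ is constant on $O$, and hence on $\calY$. If instead $\calX$ is the closure of $O$, the same reasoning shows that $\psi^c-\tilde\psi^c$ is constant, and then so is $\psi-\tilde\psi$ by \eqref{eq: slack}. \qed

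\end{document}
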